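\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\renewcommand{\L}{\mathcal L}
\newcommand{\K}{\mathcal K}
\newcommand{\UU}{\mathcal U}
\newcommand{\B}{\mathcal B}
\newcommand{\cc}{\mathbb C}
\newcommand{\V}{\mathrm V}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\Ent}{\mathsf S}
\newcommand{\sys}{\mathcal S}
\newcommand{\env}{\mathcal E}
\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\spr}{spr}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\ran}{Ran}
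\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Optimal Gap Dependence in the Discrete\\ Non-Unitary Adiabatic Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider products of $T$ slowly varying contractions on a normed space of dimension $d$, such as the reduced dynamics of a repeated interaction system. For $C^2$ families, we prove that the adiabatic approximation of Hanson, Joye, Pautrat and Raqu\'epas holds under the sole assumption of a spectral gap $g$, with error $C_d/(Tg^2)$ and $C_d$ polynomial in $d$. Earlier general bounds involve $g^{-3}$. The square is optimal in fixed dimension, and the cube is necessary in large dimension: on Hilbert space, the worst error in the transport of invariant vectors is of exact order $\min(d,\tau)\tau^2/T$, where $\tau$ bounds the reduced resolvent. If the peripheral projector moves at bounded speed and the family is $C^r$, the contracting part decouples with error $O(1/(Tg))$ once $T\gtrsim g^{-1-1/r}$, and this threshold is sharp. For analytic families no spectral assumption is needed. We apply these results to Landauer's Principle at small coupling, without repeating the probes.
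\end{abstract}

\section{Introduction}

A repeated interaction system (RIS) is a quantum system that meets a sequence of thermal probes. Each encounter acts on its states by a quantum channel, hence by a contraction for the trace norm. Hanson, Joye, Pautrat and Raqu\'epas \cite{HJPR1} asked whether Landauer's bound on the heat given to the probes is saturated when the probes vary slowly, so that the $k$-th channel is $\L_k=\L(k/T)$ with $T$ large. Their answer rests on an adiabatic theorem for contractions. Let $P(s)$ be the spectral projector of $\L(s)$ for the eigenvalues of modulus one. They assume that these eigenvalues are simple and separated, that $\L P$ is $C^2$, and that $\ell=\sup_s\|\L(s)(\id-P(s))\|<1$. They construct operators $A_k$ that transport the corresponding eigenspaces, and prove in \cite[Theorem 4.4]{HJPR1} that
\begin{equation}\label{eq:source}
\|\L_k\cdots\L_1-A_k\|\le \frac{C^P}{T(1-\ell)}+2\ell^k .
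\end{equation}

Two features limit this estimate when the spectral gap $g$ is small, as it is at weak coupling. First, $C^P$ depends on derivatives of the spectral projectors, and these may diverge as $g\to0$. Second, $\ell<1$ is a condition on a norm, and it does not follow from a spectral gap. To enforce it, the model is modified in \cite{HJPR1} by repeating every probe many times.

We remove both limitations in Section~\ref{sec:adiabatic}. Our main result, Theorem~\ref{thm:main}, gives
\begin{equation}\label{eq:intro}
\|\L_k\cdots\L_1-A_k\|\le \frac{C_d}{Tg^2}\Big(\sup_s\|\L'(s)\|+\int_0^1\|\L''(s)\|\,\mathrm ds\Big)+8\,\ee^{-gk/C_d},
\end{equation}
where $C_d$ depends only on the dimension, and polynomially so. The norm, the multiplicities and the Jordan structure are arbitrary, and nothing is assumed about the motion of the projectors. Theorem~\ref{thm:threshold} concerns the situation of \eqref{eq:source}, in which that motion is controlled. It shows that $1-\ell$ can then be replaced by the spectral gap, up to constants, as soon as $T\gtrsim g^{-1-1/r}$ for a $C^r$ family. For polynomial families, and for families depending analytically on parameters, no such threshold is needed.

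Section~\ref{sec:optimal} shows that the power $g^{-2}$ and the threshold $g^{-1-1/r}$ are both optimal. It also shows that the dimension must enter \eqref{eq:intro}: a damped walk on a ring of $1/g$ sites needs $T\gtrsim g^{-3}$. For invariant vectors of Hilbert space contractions, Theorem~\ref{thm:exact} determines the whole crossover from the square to the cube. In Section~\ref{sec:analytic} the gap is allowed to close, and we obtain an adiabatic theorem for every analytic family of contractions.

Let us compare with earlier work. For Hamiltonians, the standard explicit bound is of order $1/(Tg^3)$ \cite{JRS}. Elgart and Hagedorn \cite{EH} reach the time scale $g^{-2}$, up to logarithms, for Gevrey switching. In discrete time, the unitary theorem of \cite{DKS} was made explicit in \cite{Costa}, again with the cube of the gap, and \cite{Jarret} transfers continuous time bounds to unitary products. Generators of contraction semigroups are treated in \cite{AFGG}. For these, Campos Venuti, Albash, Lidar and Zanardi \cite{CALZ} find $g^{-3}$ in general. They find $g^{-2}$ for thermal generators, which are normal and whose projectors have bounded derivatives. Tracking bounds for reversible Markov chains are given in \cite{CMAK}. The closest result to ours is \cite[Appendix B]{HJPR2}, which extends \eqref{eq:source} to semisimple eigenvalues and to a spectral radius condition. That result does not require contractions, but it concerns a fixed family and does not give the dependence on a closing gap. To our knowledge, neither the inverse square law for general contractions nor the lower bound $g^{-3}$ was known.

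The proof of \eqref{eq:intro} starts from the usual summation by parts. The new ingredient is Lemma~\ref{lem:inverse}. Although the second derivative of a resolvent can be of order $g^{-3}$, its integral is only of order $g^{-2}$. In Section~\ref{sec:application} we return to Landauer's Principle and obtain the entropy production of the unmodified RIS, uniformly in the coupling constant.

\section{Repeated interaction systems}\label{sec:RIS}

We recall the model of \cite{HJPR1}, with the interaction time set to one. The system $\sys$ and the probes $\env$ have finite dimensional Hilbert spaces. For $s\in[0,1]$, a probe has Hamiltonian $h_\env(s)$ and is in the Gibbs state $\xi(s)$ at inverse temperature $\beta(s)$. Given an interaction $v(s)$ and a coupling constant $\lambda$, put
\begin{equation}\label{eq:RIS}
U(s)=\ee^{-\ii(h_\sys+h_\env(s)+\lambda v(s))},\qquad
\L^\lambda(s)\rho=\tr_\env\big(U(s)(\rho\otimes\xi(s))U(s)^*\big).
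\end{equation}
A subscript $k$ means evaluation at $s=k/T$. The state of $\sys$ evolves by $\rho_k=\L^\lambda_k\rho_{k-1}$. Write $\Ent(\cdot)$ for the entropy and $\Ent(\cdot|\cdot)$ for the relative entropy. The entropy production of step $k$ is
\[
\sigma_k=\Ent\big(U_k(\rho_{k-1}\otimes\xi_k)U_k^*\,\big|\,\rho_k\otimes\xi_k\big).
\]
It satisfies the balance equation \cite[Section 3.2]{HJPR1}
\begin{equation}\label{eq:balance}
\sigma_k=q_{k/T}(\rho_{k-1})+\Ent(\rho_k)-\Ent(\rho_{k-1}),\qquad
q_s(\rho)=\beta\tr\big((U^*h_\env U-h_\env)(\rho\otimes\xi)\big),
\end{equation}
where $\beta,U,h_\env,\xi$ are taken at $s$. Landauer's bound is the inequality $\sigma_T^{\rm tot}:=\sum_{k=1}^T\sigma_k\ge0$. To decide whether it is saturated one must control $\rho_k$, and this is the purpose of the adiabatic theorem.

\section{The adiabatic theorem for a small gap}\label{sec:adiabatic}

\subsection{Setup, hypotheses and statements}

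Let $X$ be a complex normed space of dimension $d$, and let $\L:[0,1]\to\B(X)$. The letters $c,C$ denote positive numerical constants, and $C_d$ denotes a constant of the form $Cd^{C}$. They may change from line to line. By John's theorem, $X$ carries a Hilbert norm $|\cdot|$ with $|x|\le\|x\|\le\sqrt d\,|x|$.

Eigenvalues of modulus one are called \emph{peripheral}. We denote those of $\L(s)$ by $e^j(s)$ and their spectral projectors by $P^j(s)$. We put $P=\sum_jP^j$, $Q=\id-P$, $\L^P=\L P$, $\L^Q=\L Q$, and
\[
\UU_{k,i}=\L_k\cdots\L_{i+1},\qquad \UU_k=\UU_{k,0},\qquad \UU_k^P=\L_k^P\cdots\L_1^PP_0 .
\]
The following hypotheses are understood for all $s$, with $\epsilon,\gamma\in(0,1]$.
\begin{itemize}
\item[\textbf{H1.}] $\|\L(s)\|\le1$.
\item[\textbf{wH2.}] Distinct peripheral eigenvalues of $\L(s)$ are at distance at least $\epsilon$.
\item[\textbf{wH3.}] The map $s\mapsto P(s)$ is Lipschitz with constant $p$.
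\item[\textbf{wH4.}] The spectral radius satisfies $\spr\L^Q(s)\le1-\gamma$.
\end{itemize}
All four follow from the hypotheses of \eqref{eq:source}. We call $g=\min(\epsilon,\gamma)$ the \emph{gap}.

We use two known facts. First, the peripheral eigenvalues of a contraction are semisimple, and $\|P^j\|\le1$, $\|P\|\le1$. Indeed, $P^j$ is the Ces\`aro limit of $(\bar e^j\L)^n$, and $P$ is the limit of a subsequence of $\L^n$; see \cite[Lemma 4.1]{HJPR1}. Second, if $G\in\B(X)$ and $1\notin\spec G$, then
\begin{equation}\label{eq:zarouf}
\|(\id-G)^{-1}\|\le 9\,d^{3/2}\,\frac{\sup_{n\ge0}\|G^n\|}{\dist(1,\spec G)} .
\end{equation}
For $\spr G<1$ this is Zarouf's sharpening \cite{Zarouf} of an estimate of Davies and Simon. The general case follows by considering $tG$ with $t\uparrow1$.

For a contraction $\K$, let $\Pi$ be the spectral projector for the eigenvalue $1$ (possibly $\Pi=0$). The \emph{reduced resolvent} $S=(\id-\K(\id-\Pi))^{-1}-\Pi$ commutes with $\K$ and satisfies
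\begin{equation}\label{eq:S}
(\id-\K)S=\id-\Pi,\qquad S\Pi=\Pi S=0 .
\end{equation}
If the other eigenvalues of $\K$ are at distance at least $g$ from $1$, then \eqref{eq:zarouf} gives
\begin{equation}\label{eq:Sbound}
\|S\|\le19\,d^{3/2}/g .
\end{equation}
Moreover, $(z-\K)^{-1}=(z-1)^{-1}\Pi+S(\id+(z-1)S)^{-1}$. Hence, if $\|S\|\le\tau$,
\begin{equation}\label{eq:circle}
\|(z-\K)^{-1}\|\le4\tau\qquad\text{for }|z-1|=1/(2\tau).
\end{equation}

For a sequence of operators $Y_0,\dots,Y_T$, we write $\Delta Y_k=Y_k-Y_{k-1}$ and
\[
\V(Y)=\max_{1\le k\le T}\|\Delta Y_k\|+\sum_{k=1}^{T-1}\|\Delta Y_{k+1}-\Delta Y_k\| .
\]
For a $C^2$ family, $\V(\L)\le T^{-1}\big(\sup\|\L'\|+\int_0^1\|\L''\|\big)$.

\begin{lemma}\label{lem:label}
Assume \textup{H1}, \textup{wH2}, \textup{wH4} and $\max_k\|\Delta\L_k\|\le g/C_d$. Then the peripheral eigenvalues of $\L_0,\dots,\L_T$ can be labelled so that $|e^j_k-e^j_{k-1}|<g/4$ and $\|\Delta P^j_k\|\le1/2$ for all $j,k$.
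\end{lemma}
The proof is in Appendix~\ref{app:adiabatic}. With this labelling, the adiabatic dynamics of \cite[Section 4.3]{HJPR1} is
\begin{equation}\label{eq:A}
A_k=\sum_je^j_k\cdots e^j_1\,W^j_k\cdots W^j_1P_0^j,\qquad
W^j_k=P^j_kP^j_{k-1}\big(\id-(\Delta P^j_k)^2\big)^{-1/2}.
\end{equation}
Conjugating the phases and reversing the order of the factors gives operators $A_k^\dagger$. The algebraic identities proved there hold for any multiplicities:
\[
A_k^\dagger A_k=P_0,\qquad A_kA_k^\dagger=P_k,\qquad A_kP_0^j=P_k^jA_k,\qquad A_kQ_0=0 .
\]

\begin{theorem}\label{thm:main}
There is a constant $C_d$ with the following property. Assume \textup{H1}, \textup{wH2}, \textup{wH4} and $C_d\V(\L)\le g^2$. Then $A_k$ and $A_k^\dagger$ are defined and have norm at most $2d$, and for all $k\le T$,
\[
\|\UU_kP_0-A_k\|\le\frac{C_d\V(\L)}{g^2},\qquad
\|\UU_k-A_k\|\le\frac{C_d\V(\L)}{g^2}+8\,\ee^{-gk/C_d}.
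\]
\end{theorem}

\begin{theorem}\label{thm:threshold}
Assume \textup{H1}, \textup{wH3}, \textup{wH4} and one of the following.
\begin{itemize}
\item[\textup{(a)}] $\|\L^Q(s)\|\le1-\gamma$ for all $s$.
\item[\textup{(b)}] $\L$ is $C^r$ for an integer $r\ge1$, and $T\ge C_d\,\gamma^{-1}(M_r/\gamma)^{1/r}$, where $M_r=\sup_s\|\L^{(r)}(s)\|$.
\item[\textup{(c)}] $\L=\L^\lambda$ for some $\lambda$ in a compact box $I\subset\mathbb R^q$, where $(s,\lambda)\mapsto\L^\lambda(s)$ is real analytic near $[0,1]\times I$.
\end{itemize}
Then, for all $k\le T$,
\begin{equation}\label{eq:threshold}
\|\UU_k-\UU_k^P\|\le K\,\frac{p+p^2}{\gamma T}+4\,\ee^{-\gamma k/K}.
\end{equation}
Here $K=C$ in case \textup{(a)} and $K=rC_d$ in case \textup{(b)}. In case \textup{(c)}, $K$ depends on the analytic map but not on $\lambda,\gamma,p,T$.

Suppose also that \textup{wH2} holds and that $\L^P$ is $C^2$, with its first two derivatives bounded by $M$. Then $\|\UU_k^P-A_k\|\le C_dM/(\epsilon^2T)$ for $T\ge C_dM/\epsilon^2$.
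\end{theorem}

\begin{remarks}\hfill
\begin{itemize}
\item Theorem~\ref{thm:main} only involves $\L_0,\dots,\L_T$, so it applies to any finite sequence of contractions. Its smallness condition just says that the error bound is at most one. For $C^2$ families it gives \eqref{eq:intro}.
\item Case (a) of Theorem~\ref{thm:threshold} recovers \eqref{eq:source}, up to the values of the constants and without simplicity. In case (b) the threshold is $\gamma^{-3/2}$ for $C^2$ families, and it vanishes for polynomials of degree less than $r$.
\end{itemize}
\end{remarks}

The theorems follow from Proposition~\ref{prop:peripheral}, which treats the peripheral part, and from Propositions~\ref{prop:decouple} and~\ref{prop:relax}, which treat the rest. We assemble these in Section~\ref{sec:assemble}.

\subsection{Bounding the variation of a resolvent}

For $\tau>0$, put $\Lambda_\tau(Y)=\V(Y)+\min\big\{d\,\V(Y),\ \tau\sum_k\|\Delta Y_k\|^2\big\}$ if the norm of $X$ is a Hilbert norm, and $\Lambda_\tau(Y)=2d^4\,\V(Y)$ otherwise.

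\begin{lemma}\label{lem:inverse}
Let $Y_0,\dots,Y_T\in\B(X)$ have inverses $R_k$ with $\|R_k\|\le\tau$. Then
\[
\V(R)\le16\,\tau^2\Lambda_\tau(Y),\qquad \sum_k\|\Delta R_k\|^2\le8\,\tau^3\Lambda_\tau(Y).
\]
\end{lemma}

Estimating term by term would give $\tau^3$ and $\tau^4$. For real valued functions, bounds that are linear in the variation of the derivative are known in the theory of superposition operators; see \cite{BLS}.

\begin{proof}
Passing to John's norm changes operator norms by a factor at most $\sqrt d$, so we may assume that $X$ is a Hilbert space. We replace $Y_k$ by the self-adjoint operator
$H_k=\left(\begin{smallmatrix}0&Y_k\\ Y_k^*&0\end{smallmatrix}\right)$
and $R_k$ by $H_k^{-1}$. This doubles the dimension and changes none of the norms involved. Put
\[
E_k=\Delta H_k,\qquad a_k=\big\||H_k|^{-1/2}E_k|H_{k-1}|^{-1/2}\big\|^2\le\tau^2\|E_k\|^2 .
\]
The resolvent identity gives $\Delta R_k=-R_kE_kR_{k-1}$ and
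\[
\Delta R_{k+1}-\Delta R_k=-R_k(E_{k+1}-E_k)R_k+R_kE_{k+1}R_{k+1}E_{k+1}R_k+R_kE_kR_{k-1}E_kR_k .
\]
Writing $R_k=|H_k|^{-1/2}\operatorname{sgn}(H_k)|H_k|^{-1/2}$, we deduce
\[
\|\Delta R_k\|^2\le\tau^2a_k,\qquad \V(R)\le\tau^2\V(Y)+2\tau\sum_ka_k .
\]
It remains to prove that $\sum_ka_k\le8d\tau\V(Y)$.

For $|x|\ge1/\tau$ let $f(x)=2\tau\operatorname{sgn}x-1/x$. Then $\tau\le|f|\le2\tau$, and
\begin{equation}\label{eq:scalar}
\frac{(x-y)^2}{|xy|}\le\big(f(x)-f(y)\big)(x-y).
\end{equation}
This is an equality if $xy>0$. If $xy<0$, it follows from $|f(x)-f(y)|\ge2\tau\ge|x|^{-1}+|y|^{-1}$. Let $(u_i)$ and $(v_j)$ be orthonormal eigenbases of $H_k$ and $H_{k-1}$, with eigenvalues $x_i$ and $y_j$. Then $\langle u_i,E_kv_j\rangle=(x_i-y_j)\langle u_i,v_j\rangle$. We bound the operator norm by the Hilbert--Schmidt norm and use \eqref{eq:scalar}:
\[
a_k\le\sum_{i,j}\frac{(x_i-y_j)^2}{|x_iy_j|}|\langle u_i,v_j\rangle|^2\le\tr\big((f(H_k)-f(H_{k-1}))E_k\big).
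\]
Summation by parts now yields
\[
\sum_{k=1}^Ta_k\le\tr f(H_T)E_T-\tr f(H_0)E_1-\sum_{k=1}^{T-1}\tr f(H_k)(E_{k+1}-E_k)\le2d\cdot2\tau\cdot2\V(Y).\qedhere
\]
\end{proof}

\subsection{Approximating $\UU_kP_0$ by products of projectors}

We start with the eigenvalue $1$. Part 1 of the next result is a discrete form of the integration by parts of Kato \cite{Kato50}, as used for contractions in \cite{AFGG,CALZ}. The gain comes from part 2.

\begin{proposition}\label{prop:one}
Let $\K_0,\dots,\K_T$ be contractions on $X$. Let $\Pi_k,S_k$ be as in \eqref{eq:S}, and put $B_k=\K_kS_k\Pi_{k-1}$.
\begin{enumerate}
\item For all $k\le T$,
\begin{equation}\label{eq:sbp}
\|\K_k\cdots\K_1\Pi_0-\Pi_k\cdots\Pi_0\|\le2\max_i\|B_i\|+\sum_i\|\Delta B_i\|+\sum_i\|B_i\|\,\|\Delta\Pi_i\| .
\end{equation}
\item If $\tau\ge1$ and $\|S_k\|\le\tau$ for all $k$, then $\|B_k\|\le\tau\|\Delta\Pi_k\|$ and
\[
\V(\Pi)+\sum_k\|\Delta\Pi_k\|^2\le C\tau\Lambda_\tau(\K),\qquad\sum_k\|\Delta B_k\|\le C\tau^2\Lambda_\tau(\K).
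\]
In particular, both sides of \eqref{eq:sbp} are at most $C\tau^2\Lambda_\tau(\K)$.
\end{enumerate}
\end{proposition}

For a moving eigenvalue, one would like to take $\K_k=\bar e^j_k\L_k$. But the second differences of $e^j_k$ can be large when $g$ is small. We apply part 2 to $\L_k\otimes\overline{\L_k}$ instead, where the phases cancel.

\begin{proposition}\label{prop:peripheral}
Under the assumptions of Lemma~\ref{lem:label}, for all $j$ and $k$,
\[
\max_i\|\Delta P^j_i\|+\sum_i\|\Delta P^j_i\|^2\le\frac{C_d\V(\L)}g,\qquad
\big\|\UU_kP^j_0-e^j_k\cdots e^j_1P^j_k\cdots P^j_0\big\|\le\frac{C_d\V(\L)}{g^2}.
\]
\end{proposition}
Both propositions are proved in Appendix~\ref{app:adiabatic}.

\subsection{Bounding the contracting part}

Put $\delta_k=\|\Delta P_k\|$. In place of the norm condition of \cite{HJPR1}, we use relaxation over $n$ steps:
\begin{equation}\label{eq:relax}
\|\UU_{i+n,i}\,x\|\le\tfrac14\|x\|\qquad\text{for all }x\in\ran Q_i .
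\end{equation}

\begin{proposition}\label{prop:decouple}
Assume \textup{H1}, and let $n\ge1$ be such that \eqref{eq:relax} holds whenever $0\le i\le T-n$. Then
\[
\|\UU_k-\UU_k^P\|\le4\cdot2^{-k/n}+8n\max_i\delta_i+4n\sum_i\delta_i^2 .
\]
\end{proposition}

\begin{proposition}\label{prop:relax}
There is a constant $\kappa=C_d\ge1$ with the following property. Assume \textup{H1} and \textup{wH4}. Let $r\ge1$, $n\ge\kappa r/\gamma$ and $0\le i\le T-n$. Suppose that $\sum_{k=i+1}^{i+n}\delta_k\le1/\kappa$, and that some $\B(X)$-valued polynomial $\tilde\L$ of degree less than $r$ satisfies
\[
\|\tilde\L(k/T)-\L_k\|\le\gamma/\kappa\qquad(i<k\le i+n).
\]
Then \eqref{eq:relax} holds. In case \textup{(c)} of Theorem~\ref{thm:threshold} the polynomial is not needed, provided $r$ exceeds a constant that depends only on the analytic map.
\end{proposition}

The proofs are in Appendix~\ref{app:adiabatic}. In Proposition~\ref{prop:relax}, $\L$ may move by much more than $\gamma$ during the $n$ steps, so it cannot be frozen. We use the Lyapunov matrix of the frozen system, as is customary for slowly varying systems \cite{Desoer,GLLB}. We bound its variation by counting level crossings, in the spirit of Spijker's lemma \cite{Spijker}. Contractivity lets this variation enter the estimate additively.

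\subsection{Proofs of the theorems}\label{sec:assemble}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:label} and Proposition~\ref{prop:peripheral} apply. Since $(1-u)^{-1/2}-1\le u$ for $0\le u\le1/4$, we have $\|W^j_k-P^j_kP^j_{k-1}\|\le\|\Delta P^j_k\|^2$. The projectors are contractions, so
\begin{equation}\label{eq:zeno}
\|W^j_k\cdots W^j_1P^j_0-P^j_k\cdots P^j_0\|\le\exp\Big(\sum_i\|\Delta P^j_i\|^2\Big)-1 .
\end{equation}
The same holds with the order reversed. If the constant in the theorem is large enough, the right side is at most $\min(1,C_d\V(\L)/g)$. Summing over $j$ gives the bounds on $A_k$ and $A_k^\dagger$, and the first estimate.

Proposition~\ref{prop:peripheral} also gives $\max\delta_i+\sum\delta_i^2\le C_d\V(\L)/g$. Let $n=\lceil\kappa/g\rceil$. If the constant in the theorem is large enough, then $n\max\delta_i\le1/\kappa$ and $n\V(\L)\le g/\kappa$. So Proposition~\ref{prop:relax} applies with $g$ in place of $\gamma$, $r=1$ and $\tilde\L=\L_i$. Finally, $\|\UU_kQ_0\|\le2\|\UU_k-\UU_k^P\|$, and Proposition~\ref{prop:decouple} gives the second estimate.
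\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
We have $\delta_k\le p/T$. Take $n=\lceil3/\gamma\rceil$ and $\eta=1/8$ in case (a). Take $n=\lceil\kappa r/\gamma\rceil$ and $\eta=1/\kappa$ in the other cases, with $r$ given by Proposition~\ref{prop:relax} in case (c). If $np/T>\eta$, the right side of \eqref{eq:threshold} exceeds $2$ for a suitable $K$, and there is nothing to prove. So assume $np/T\le\eta$. By Proposition~\ref{prop:decouple}, it suffices to check \eqref{eq:relax}.

In case (a), $\|(\L_k-\L_k^Q)y\|=\|\L_k\Delta P_k\,y\|\le\delta_k\|y\|$ for $y\in\ran Q_{k-1}$. Telescoping gives
\[
\|\UU_{i+n,i}x\|\le\big((1-\gamma)^n+np/T\big)\|x\|\le\tfrac14\|x\|\qquad(x\in\ran Q_i).
\]
In case (b), let $\tilde\L$ be the Taylor polynomial of degree $r-1$ at $i/T$. Since $r!\ge(r/\ee)^r$, the remainder is at most
\[
M_r(n/T)^r/r!\le M_r\big(2\ee\kappa/(\gamma T)\big)^r .
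\]
This is at most $\gamma/\kappa$ when $T\ge2\ee\kappa^2\gamma^{-1}(M_r/\gamma)^{1/r}$, and then Proposition~\ref{prop:relax} applies. In case (c) it applies directly.

The last assertion is Theorem~\ref{thm:main} for the contractions $\L^P$, whose gap is $\epsilon$.
\end{proof}

\section{Optimality}\label{sec:optimal}

Two of our three examples use the matrix
\[
G_\theta=\begin{pmatrix}1&0\\0&\ell^2\end{pmatrix}\begin{pmatrix}\cos\theta&-\sin\theta\\ \sin\theta&\cos\theta\end{pmatrix},\qquad0<\ell<1 .
\]
Its determinant is $\ell^2$, and its discriminant is $(1-\ell^2)^2-(1+\ell^2)^2\sin^2\theta$. Therefore
\begin{equation}\label{eq:G}
\text{both eigenvalues of $G_\theta$ have modulus $\ell$ if $|\sin\theta|\ge2(1-\ell)$.}
\end{equation}

\subsection{Example: a two-state chain and the inverse square}\label{sec:chain}

Let $g\le1/2$, and let $X=\cc^2$ carry the $\ell^1$ norm. Let $\L(s)$ be the Markov chain that jumps from $1$ to $2$ with probability $g/2$, and back with probability $(g+1-s)/2$. This family is affine in $s$, and $\V(\L)=1/T$. Its second eigenvalue is $\mu(s)=1-g-(1-s)/2\in[0,1-g]$. The invariant probability of state $2$ is $\pi(s)=g/(2g+1-s)$.

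Start in the invariant law at $s=0$, and write the probability of state $2$ at step $k$ as $\pi_k-u_k$. Then $u_k=\mu_k(u_{k-1}+\Delta\pi_k)$, so
\begin{equation}\label{eq:lag}
u_T=\sum_{k=1}^T\Delta\pi_k\,\mu_k\cdots\mu_T .
\end{equation}
All terms are nonnegative. Let $T\ge g^{-2}$. In the last $\lfloor1/g\rfloor$ terms we have $\Delta\pi_k\ge1/(9gT)$ and $\mu_k\cdots\mu_T\ge(1-3g/2)^{1/g}\ge1/16$. Since $Q_TA_T=0$,
\[
\|\UU_TP_0-A_T\|\ge\tfrac12\|Q_T\UU_TP_0\|\ge u_T\ge\frac1{288\,Tg^2}.
\]
Thus Theorem~\ref{thm:main} is optimal in both $T$ and $g$, and more smoothness does not help.

\subsection{Example: a qubit and the threshold}

Let $\gamma\le1/2$, $\ell=1-\gamma$ and $\theta=\arcsin2\gamma\le\pi\gamma$. With $\sigma_1,\sigma_3$ the Pauli matrices, define channels by
\[
\mathcal R_\alpha\rho=\ee^{-\ii\alpha\sigma_3/2}\rho\,\ee^{\ii\alpha\sigma_3/2},\qquad
\mathcal D\rho=\tfrac{1+\ell^2}2\rho+\tfrac{1-\ell^2}2\sigma_1\rho\,\sigma_1,\qquad
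\L(s)=\mathcal R_{T\theta s}\mathcal D\,\mathcal R_\theta\mathcal R_{-T\theta s}.
\]
On Bloch vectors, $\mathcal D\mathcal R_\theta$ acts as $G_\theta\oplus\ell^2$. By \eqref{eq:G}, wH4 holds and $P(s)\rho=\tr(\rho)\,\id/2$, so $p=0$. Since $\|\mathcal D-\id\|\le2\gamma$, we have $\|\L^{(i)}\|\le2\gamma(2\pi\gamma T)^i$ for $i\ge1$. For $T=\lfloor\gamma^{-1-1/r}/(4\pi)\rfloor$, the first $r$ derivatives are therefore bounded by one.

However, $\UU_T=\mathcal R_{T\theta}\mathcal D^T$, and $\mathcal D$ fixes the pure state $(\id+\sigma_1)/2$. Hence $\|\UU_T-\UU_T^P\|\ge1$, while the right side of \eqref{eq:threshold} at $k=T$ tends to zero with $\gamma$. So the threshold in Theorem~\ref{thm:threshold}(b) is optimal up to a constant, for every $r$.

\subsection{Example: a damped walk and the role of the dimension}

Let $m\ge3$ be odd, let $t\ge m$, and put $a=m/t$ and $\ell=1-1/m$. We define three operators on the Hilbert space of functions on $\mathbb Z/m\mathbb Z$. The shift is $(\Sigma f)(x)=f(x-1)$. The damping $D$ equals $1$ on even functions and $\ell^2$ on odd functions. The operator $J$ is multiplication by $\frac m{2\pi\sqrt a}\cos\frac{2\pi x}m$. Let $\psi$ be the normalised constant function, and put
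\begin{equation}\label{eq:walk}
\L(s)=\ee^{\ii sJ}\big((1-a)\id+aD\Sigma\big)\ee^{-\ii sJ}.
\end{equation}

\begin{proposition}\label{prop:walk}
The contractions \eqref{eq:walk} satisfy $\|\L^{(r)}\|\le a^{1-r/2}$ for $r\ge1$. Their only peripheral eigenvalue is $1$, and $P(s)$ is the orthogonal projector on $\ee^{\ii sJ}\psi$. They satisfy \textup{wH4} with $\gamma=1/t$, and $\|S(s)\|\le C_0t$ for a numerical constant $C_0\ge1$. With $\zeta=mt^2/T$,
\begin{equation}\label{eq:loss}
\|\UU_T\psi\|\le\ee^{-c\zeta}+C\,\frac{\zeta+\zeta^2}{\sqrt{mt}},\qquad\|P_T\cdots P_0\psi\|\ge1-\frac\zeta t .
\end{equation}
\end{proposition}

The proof is in Appendix~\ref{app:optimal}. The example matches Proposition~\ref{prop:one} in all parameters at once. To state this, consider all $C^2$ families of contractions of the Hilbert space $\cc^d$ with $\|\L'\|,\|\L''\|\le1$ and $\|S(s)\|\le\tau$. Let $\mathrm{Err}(d,\tau,T)$ be the supremum of $\|\UU_T\Pi_0-\Pi_T\cdots\Pi_0\|$ over these families.

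\begin{theorem}\label{thm:exact}
For $d\ge3$, $\tau\ge C$ and $T\ge\min(d,\tau)\tau^2$,
\[
c\,\frac{\min(d,\tau)\,\tau^2}T\le\mathrm{Err}(d,\tau,T)\le C\,\frac{\min(d,\tau)\,\tau^2}T .
\]
\end{theorem}

\begin{proof}
We have $\V(\L)\le2/T$ and $\sum_k\|\Delta\L_k\|^2\le1/T$, so Proposition~\ref{prop:one} gives the upper bound. For the lower bound, take $t=\tau/C_0$ and let $m$ be the largest odd integer not exceeding $\min(d,t)$. Extend \eqref{eq:walk} by zero to $\cc^d$. Then $\zeta\le1$, and by \eqref{eq:loss} the error is at least $1-\ee^{-c\zeta}-C\zeta/\sqrt t$. For $t$ large, this is at least a constant multiple of $\zeta$.
\end{proof}

\begin{remark}
Take $m=t=d=1/g$. Then all derivatives of $\L$ are bounded by one, and yet $\|\UU_T\psi\|\to0$ when $g^{-5/2}\ll T\ll g^{-3}$. The same happens for quantum channels. Add a unit vector $\Omega$ orthogonal to $\cc^d$, put $\L\Omega=0$, and consider
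\[
\rho\mapsto\L\rho\L^*+\tr(\rho-\L\rho\L^*)\,|\Omega\rangle\langle\Omega| .
\]
This channel has gap $g$, and its $r$-th derivative is bounded by $2^{r+1}$. Its evolution sends the two orthogonal invariant states $|\psi\rangle\langle\psi|$ and $|\Omega\rangle\langle\Omega|$ to the same limit.
\end{remark}

\section{Closing of the gap}\label{sec:analytic}

Let $g(s)$ be the largest number in $(0,1]$ for which $\L(s)$ satisfies wH2 and wH4 with $\epsilon=\gamma=g(s)$. It need not be bounded below, since peripheral eigenvalues may cross and other eigenvalues may touch the unit circle.

\begin{theorem}\label{thm:analytic}
Let $\L$ be real analytic near $[0,1]$, and assume only \textup{H1}. There is a finite set $F\supset\{0,1\}$ outside which the peripheral eigenvalues and their projectors coincide with functions $e^j,P^j$ that are analytic on $[0,1]$. There is an integer $\nu\ge0$ such that $1/g(s)=O(\dist(s,F)^{-\nu})$. Define $P_0$ and $A_k$ from these functions. Then, for every such $\nu$ and every $s_1\in(0,1]$,
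\[
\sup_{k\le T}\|\UU_kP_0-A_k\|+\sup_{s_1T\le k\le T}\|\UU_k-A_k\|=O\big(T^{-1/(\nu+1)}\big)\qquad(T\to\infty).
\]
\end{theorem}

The proof is in Appendix~\ref{app:analytic}. The exponent is the familiar one for crossings; for the kernel of a Lindbladian it appears in \cite{CALZ}. Here the estimate covers the whole evolution, and the regularity of the projectors is a conclusion.

The exponent cannot be improved. For $\nu\ge1$, take the two-state chain with $\pi(s)=s$ and $\mu(s)=1-(1-s)^\nu$. The products in \eqref{eq:lag} are at least $1/2$ for $T-k\le\frac12T^{\nu/(\nu+1)}$, so $u_T\ge\frac14T^{-1/(\nu+1)}$.

\section{Application to RIS at small coupling}\label{sec:application}

Consider \eqref{eq:RIS} for $\lambda$ in a subset of $[-1,1]$. Assume that $1$ is a simple eigenvalue of $\L^\lambda(s)$ and is the only peripheral one, and that wH4 holds with $\gamma=\gamma(\lambda)$. Assume that the invariant state $\pi(s)=\pi^\lambda(s)$ is Lipschitz in $s$ and bounded below by a positive multiple of $\id$, both uniformly in $\lambda$. Put
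\[
\mathrm{ep}(s)=\Ent\big(U(s)(\pi(s)\otimes\xi(s))U(s)^*\,\big|\,\pi(s)\otimes\xi(s)\big).
\]

\begin{corollary}\label{cor:landauer}
Suppose that $h_\env,\beta,v$ are real analytic near $[0,1]$. Alternatively, suppose that they are $C^r$ and that $\gamma T\ge K(|\lambda|/\gamma)^{1/r}$ for a large enough constant $K$. Then, uniformly in $\lambda$, $T$ and the initial state $\rho_0$,
\[
\sigma_T^{\rm tot}=T\int_0^1\mathrm{ep}(s)\,\mathrm ds+O(1+\lambda^2/\gamma).
\]
If $U(s)$ commutes with $\pi(s)\otimes\xi(s)$ for all $s$, then
\[
\sigma_T^{\rm tot}=\Ent(\rho_0|\pi(0))+O\big(1/(\gamma T)\big).
\]
\end{corollary}

\begin{proof}
Since $\L^0$ does not depend on $s$, we have $M_r=O(\lambda)$. So Theorem~\ref{thm:threshold} applies, in case (b) or (c). As $\UU_k^P\rho_0=\pi_k$, it gives
\begin{equation}\label{eq:track}
\sum_{k=0}^T\|\rho_k-\pi_k\|_1=O(1/\gamma),\qquad\|\rho_T-\pi_T\|_1=O\big(1/(\gamma T)\big).
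\end{equation}
The operator $U^*h_\env U-h_\env$ vanishes at $\lambda=0$, and its first order term is a commutator with $h_\env$. Since $h_\env$ commutes with $\rho\otimes\xi$, the functional $q_s$ has norm $O(\lambda^2)$. By \eqref{eq:balance}, $\mathrm{ep}(s)=q_s(\pi(s))$, and this function is Lipschitz uniformly in $\lambda$. Summing \eqref{eq:balance} and using \eqref{eq:track} gives the first formula.

In the second case $U$ commutes with $\log\pi+\log\xi$, so $q_s(\rho)=\tr\big((\L^\lambda\rho-\rho)\log\pi\big)$. Hence $\sigma_k=\Ent(\rho_{k-1}|\pi_k)-\Ent(\rho_k|\pi_k)$, and
\[
\sigma_T^{\rm tot}=\Ent(\rho_0|\pi_0)-\Ent(\rho_T|\pi_T)+\sum_{k=1}^T\Big(\Ent(\pi_{k-1}|\pi_k)+\tr(\rho_{k-1}-\pi_{k-1})(\log\pi_{k-1}-\log\pi_k)\Big).
\]
The lower bound on $\pi$ gives $\log\pi_{k-1}-\log\pi_k=O(1/T)$ and $\Ent(\rho|\pi_k)=O(\|\rho-\pi_k\|_1^2)$. We conclude with \eqref{eq:track}.
\end{proof}

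The commutation condition is the condition $X(s)=0$ of \cite{HJPR1}. It holds in their rotating wave example, where $\pi$ does not depend on $\lambda$ and $\gamma$ is generically of order $\lambda^2$. For an analytic $\beta$ and $\rho_0=\pi(0)$, Landauer's bound is then saturated in any limit with $\lambda\to0$ and $\lambda^2T\to\infty$. Each probe is used only once.

\section{Concluding remarks}

For $C^2$ families of contractions in a fixed dimension, the adiabatic time is of order $g^{-2}$ in the worst case, whatever the norm. When the peripheral projector moves at bounded speed, the time needed to decouple the contracting part of a $C^r$ family is of order $\gamma^{-1-1/r}$. Without a bound on the dimension, the time $g^{-3}$ can be necessary.

We have found the exact dependence on $d$ only for Hilbert norms and the eigenvalue $1$, in terms of the reduced resolvent. For general norms, the best constant in Theorem~\ref{thm:main} lies between $cd$ and $Cd^C$, and we have not determined its order.

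\appendix

\section{Proofs for Section~\ref{sec:adiabatic}}\label{app:adiabatic}

\paragraph{Proof of Lemma~\ref{lem:label}.}
Let $\tau=19d^{3/2}/g$, and suppose $\|\Delta\L_k\|\le1/(32\tau)$. Let $\Gamma$ be the circle of radius $1/(2\tau)<g/4$ around a peripheral eigenvalue $e$ of $\L_{k-1}$. By \eqref{eq:Sbound} and \eqref{eq:circle} for $\bar e\L_{k-1}$, the resolvent of $\L_{k-1}$ is bounded by $4\tau$ on $\Gamma$. That of $\L_k$ is then bounded by $8\tau$. So the two Riesz projectors for $\Gamma$ differ by at most $16\tau\|\Delta\L_k\|\le1/2$, and $\Gamma$ encloses some spectrum of $\L_k$. By wH4 and wH2, it encloses exactly one eigenvalue, which is peripheral. Exchanging $k-1$ and $k$ shows that this correspondence is a bijection. \qed

\paragraph{Proof of Proposition~\ref{prop:one}.}
Put $z_k=\Pi_k\cdots\Pi_0$ and $y_k=B_kz_{k-1}=\K_kS_kz_{k-1}$. By \eqref{eq:S}, $(\id-\K_k)y_k=\K_kz_{k-1}-z_k$, that is,
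\[
\K_k(z_{k-1}+y_k)=z_k+y_k .
\]
Since the $\K_k$ are contractions, induction gives
\[
\|\K_k\cdots\K_1(z_0+y_1)-(z_k+y_k)\|\le\sum_{i=2}^k\|\Delta y_i\| .
\]
Now $\|z_i\|\le1$ and $\Delta z_i=\Delta\Pi_i\,z_{i-1}$. Hence $\|y_i\|\le\|B_i\|$ and $\|\Delta y_{i+1}\|\le\|\Delta B_{i+1}\|+\|B_i\|\,\|\Delta\Pi_i\|$. This proves part 1.

For part 2, let $R_k(z)=(z-\K_k)^{-1}$ on the circle $|z-1|=1/(2\tau)$. The mean of $R_k(z)$ over this circle is $S_k$, and the mean of $(z-1)R_k(z)$ is $\Pi_k$. By \eqref{eq:circle}, Lemma~\ref{lem:inverse} applies for each $z$ with $4\tau$ in place of $\tau$. Writing $\Lambda=\Lambda_\tau(\K)$, we get by convexity
\[
\V(\Pi)\le C\tau\Lambda,\qquad\sum_k\|\Delta\Pi_k\|^2\le C\tau\Lambda,\qquad\sum_k\|\Delta S_k\|^2\le C\tau^3\Lambda .
\]
Next, $B_k=-\K_kS_k\Delta\Pi_k$ and $\K_kS_k=S_k+\Pi_k-\id$. Therefore $\|B_k\|\le\tau\|\Delta\Pi_k\|$ and
\begin{equation}\label{eq:dB}
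\Delta B_{k+1}=-\K_{k+1}S_{k+1}(\Delta\Pi_{k+1}-\Delta\Pi_k)-(\Delta S_{k+1}+\Delta\Pi_{k+1})\Delta\Pi_k .
\end{equation}
Summing over $k$ and using the Cauchy--Schwarz inequality gives $\sum_k\|\Delta B_k\|\le C\tau^2\Lambda$. \qed

\paragraph{Proof of Proposition~\ref{prop:peripheral}.}
Let $\overline X$ be the conjugate space, and give $X\otimes\overline X$ the projective norm. Then $\|Y\otimes\overline Z\|=\|Y\|\,\|Z\|$ for all $Y,Z\in\B(X)$. In particular $\K_k=\L_k\otimes\overline{\L_k}$ is a contraction. Its eigenvalues are the products $\alpha\bar\alpha'$ with $\alpha,\alpha'\in\spec\L_k$. Such a product equals $1$ if $\alpha=\alpha'$ is peripheral, and otherwise it is at distance at least $g$ from $1$. Hence
\[
\Pi_k=\sum_jP^j_k\otimes\overline{P^j_k},\qquad\|S_k\|\le\tau:=19d^3/g .
\]
Expanding second differences gives $\V(\K)\le2\V(\L)+2\sum_k\|\Delta\L_k\|^2$. Summation by parts in $\sum_k\tr\big((\Delta\L_k)^*(\L_k-\L_{k-1})\big)$, with adjoints taken for John's norm, gives $\sum_k\|\Delta\L_k\|^2\le C_d\V(\L)$. So by Proposition~\ref{prop:one},
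\begin{equation}\label{eq:tensorbounds}
\max_k\|\Delta\Pi_k\|+\sum_k\|\Delta\Pi_k\|^2\le\frac{C_d\V(\L)}g,\qquad\sum_k\|\Delta B_k\|\le\frac{C_d\V(\L)}{g^2}.
\end{equation}

Fix $j$. Let $b_k$ be the analogue of $B_k$ for the contractions $\bar e^j_k\L_k$, whose projectors for the eigenvalue $1$ are the $P^j_k$. Put $E_k=\id\otimes\overline{P^j_k}$ and $N_k=\overline{P^j_kP^j_{k-1}}$. Lemma~\ref{lem:label} gives $\|N_k\|\ge1/2$. The projector $E_k$ commutes with $\K_k$, and on its range $\K_k$ acts as $\bar e^j_k\L_k\otimes\id$. Consequently,
\[
E_k\,\Delta\Pi_k\,E_{k-1}=\Delta P^j_k\otimes N_k,\qquad E_kB_kE_{k-1}=b_k\otimes N_k .
\]
It follows that $\|\Delta P^j_k\|\le2\|\Delta\Pi_k\|$, which proves the first claim. It also follows that $\|b_k\|\le2\|B_k\|\le2\tau\|\Delta\Pi_k\|$. Taking differences in the second identity, we find
\[
\Delta b_k\otimes N_k=E_k\Delta B_kE_{k-1}+\Delta E_kB_{k-1}E_{k-1}+E_{k-1}B_{k-1}\Delta E_{k-1}-b_{k-1}\otimes\Delta N_k .
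\]
Thus
\[
\|\Delta b_k\|\le2\|\Delta B_k\|+12\tau\|\Delta\Pi_{k-1}\|\big(\|\Delta\Pi_k\|+\|\Delta\Pi_{k-1}\|\big).
\]
Apply \eqref{eq:sbp} to $\bar e^j_k\L_k$. By \eqref{eq:tensorbounds}, each term on its right side is at most $C_d\V(\L)/g^2$. \qed

\paragraph{Proof of Proposition~\ref{prop:decouple}.}
Let $\|x\|\le1$, $x_k=\UU_kx$ and $q_k=\|Q_kx_k\|\le2$. For $y\in\ran P_{k-1}$ we have $\|(\L_k-\L_k^P)y\|=\|\L_k\Delta P_k\,y\|\le\delta_k\|y\|$. Telescoping gives
\[
\|\UU_{k,i}P_i-\L_k^P\cdots\L_{i+1}^PP_i\|\le\delta_{i+1}+\dots+\delta_k .
\]
For $k\ge n$, split $x_{k-n}$ along $P_{k-n}$ and $Q_{k-n}$. Using \eqref{eq:relax} and $\|Q_k\|\le2$, we get
\[
q_k\le\tfrac12q_{k-n}+2(\delta_{k-n+1}+\dots+\delta_k).
\]
Let $w_k=2^{-\lfloor k/n\rfloor}$, so that $\sum_{k\ge0}w_k=2n$. Iteration yields
\begin{equation}\label{eq:q}
q_k\le2w_k+2\sum_{i=1}^kw_{k-i}\delta_i\le4\cdot2^{-k/n}+4n\max_i\delta_i .
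\end{equation}
On the other hand, $P_kx_k=\L_k^PP_{k-1}x_{k-1}+\L_k\Delta P_k\,Q_{k-1}x_{k-1}$. The first inequality in \eqref{eq:q} and Young's inequality then give
\[
\|P_kx_k-\UU_k^Px\|\le\sum_i\delta_iq_{i-1}\le4n\max_i\delta_i+4n\sum_i\delta_i^2 .
\]
Adding the two bounds finishes the proof. \qed

\paragraph{Proof of Proposition~\ref{prop:relax}.}
Throughout, $i<k\le i+n$, adjoints refer to John's norm $|\cdot|$, and the constants $C_d$ do not depend on $\kappa$. Put
\[
G_k=\L_k(\id-\gamma P_k),\qquad E=\id-\gamma P_i,\qquad\tilde G(s)=\tilde\L(s)E,
\]
with $\tilde\L=\L^\lambda$ in the analytic case. Then $\spr G_k\le1-\gamma$, the powers of $G_k$ have norm at most $2$, and $\|\tilde G_k-G_k\|\le3\gamma/\kappa$.

\emph{The Lyapunov matrix.} The map $\Theta\mapsto G_k^*\Theta G_k$ has spectral radius at most $1-\gamma$, and its powers are bounded by $C_d$. By \eqref{eq:zarouf}, the inverse of $\Theta\mapsto\Theta-G_k^*\Theta G_k$ has norm at most $C_d/\gamma$. If $\kappa\ge C_d$, a Neumann series gives the same conclusion for $\tilde G_k$. So the equation
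\begin{equation}\label{eq:lyap}
\Theta_k-\tilde G_k^*\Theta_k\tilde G_k=\id
\end{equation}
has a unique solution. It is self-adjoint, and $|\Theta_k|\le C_d/\gamma$.

\emph{Its variation.} Let $u_k$ be a coordinate of $\Theta_k$ in a fixed orthonormal basis of the real space of self-adjoint operators. By Cramer's rule, $u_k=\alpha(k/T)/\omega(k/T)$, where $\alpha$ and $\omega$ are real polynomials of degree at most $2rd^2$ and $\omega(k/T)\ne0$. If $y$ lies strictly between $u_k$ and $u_{k+1}$, then $(\alpha-y\omega)\omega$ has opposite signs at $k/T$ and $(k+1)/T$. For a given $y$, this happens for at most $4rd^2$ values of $k$. Integrating over $y$ gives $\sum_k|\Delta u_k|\le8rd^2\max_k|u_k|$. Therefore
\begin{equation}\label{eq:varTheta}
\sum_k|\Delta\Theta_k|\le C_d\,r/\gamma .
\end{equation}

In the analytic case, write $y=\tan\vartheta$. The function $(\alpha\cos\vartheta-\omega\sin\vartheta)\omega$ is real analytic in $s$ and in the parameters $(\lambda,E,\vartheta)$, which range over a fixed compact set. We use Gabrielov's finiteness theorem \cite[Theorem 3.14]{BM}: for such a function, the number of connected components of the zero set in $s\in[0,1]$ is bounded uniformly in the parameters. If $r$ is at least this bound, \eqref{eq:varTheta} holds again.

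\emph{Decay.} Let $x_i\in\ran Q_i$ have norm one, and put $x_k=\L_kx_{k-1}$. We have
\[
\|P_kx_k\|\le\|P_kx_{k-1}\|\le\|P_{k-1}x_{k-1}\|+\delta_k .
\]
So $\|P_kx_{k-1}\|\le1/\kappa$, and hence $\|x_k-\tilde G_kx_{k-1}\|\le4\gamma/\kappa$. By \eqref{eq:lyap},
\[
|x_{k-1}|^2\le\langle x_{k-1},\Theta_kx_{k-1}\rangle-\langle x_k,\Theta_kx_k\rangle+C_d/\kappa .
\]
Sum over $k$ and use \eqref{eq:varTheta}. Since $\|x_k\|$ is nonincreasing,
\[
\frac nd\|x_{i+n}\|^2\le2\max_k|\Theta_k|+\sum_k|\Delta\Theta_k|+\frac{C_dn}\kappa\le C_d\Big(\frac r\gamma+\frac n\kappa\Big)\le\frac{2C_dn}\kappa .
\]
This gives \eqref{eq:relax} once $\kappa\ge32\,d\,C_d$. \qed

\section{Proofs for Section~\ref{sec:optimal}}\label{app:optimal}

\paragraph{Proof of Proposition~\ref{prop:walk}.}
The operator $J$ commutes with $D$, and $J'=J-\Sigma J\Sigma^{-1}$ is a real multiplication operator of norm at most $a^{-1/2}$. Thus $\L(s)=(1-a)\id+aD\ee^{\ii sJ'}\Sigma$, which gives the bounds on the derivatives.

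The space is the orthogonal sum of $\cc\psi$ and of the planes spanned by $\cos\theta x$ and $\sin\theta x$, for $\theta=2\pi n/m$ and $1\le n\le(m-1)/2$. On such a plane $D\Sigma$ acts as $G_\theta$, and $\sin\theta\ge\sin(\pi/m)\ge2/m$. By \eqref{eq:G}, the eigenvalues of $\L_0$ on $\psi^\perp$ have modulus at most $1-a+a\ell=1-1/t$. On the same plane, $S=S(0)$ equals
\begin{equation}\label{eq:Splane}
\frac1{a(1+\ell^2)(1-\cos\theta)}\begin{pmatrix}1-\ell^2\cos\theta&-\sin\theta\\ \ell^2\sin\theta&1-\cos\theta\end{pmatrix}.
\end{equation}
Since $2\pi/m\le\theta\le\pi$ and $1-\ell^2\le2/m$, all entries are bounded by $Cm/a=Ct$.

Put $Z=J/T$ and $\eta=\zeta/\sqrt{mt}$, so that $\|Z\|\le\sqrt{mt}/T=\eta/t$. The second inequality in \eqref{eq:loss} follows from
\[
\|P_T\cdots P_0\psi\|=|\langle\psi,\ee^{\ii Z}\psi\rangle|^T\ge1-T\|Z\|^2 .
\]
The first is trivial unless $\eta$ is smaller than a numerical constant, so we assume that it is. We have $\UU_T=\ee^{\ii J}(\L_0\ee^{-\ii Z})^T$, and we construct an approximate eigenvector of $\L_0\ee^{-\ii Z}$. Define
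\[
\phi_1=-\ii S\L_0Z\psi,\qquad\chi=\L_0\big(\ii Z\phi_1+\tfrac12Z^2\psi\big),\qquad\phi_2=-S\chi,\qquad\alpha=\langle\psi,\chi\rangle .
\]
Then $\|\phi_1\|\le C\eta$, $|\alpha|\le\|\chi\|\le C\eta^2/t$ and $\|\phi_2\|\le C\eta^2$. Since $Z\psi\perp\psi$, \eqref{eq:S} gives
\[
\L_0(\phi_1-\ii Z\psi)=\phi_1,\qquad\L_0\phi_2-\chi=\phi_2-\alpha\psi .
\]
Taylor's formula for $\ee^{-\ii Z}$ now shows that $\phi=\psi+\phi_1+\phi_2$ satisfies
\begin{equation}\label{eq:quasi}
\|\L_0\ee^{-\ii Z}\phi-(1-\alpha)\phi\|\le C\eta^3/t .
\end{equation}

We have $\L_0^*\psi=\psi$, and $S\L_0=S-\id$ on $\psi^\perp$. Hence $\alpha=\langle Z\psi,(S-\frac12)Z\psi\rangle$. The vector $Z\psi$ is a multiple of $\cos(2\pi x/m)$, and its squared norm is $mt/(8\pi^2T^2)$. For $\theta=2\pi/m$, the upper left entry of \eqref{eq:Splane} is
\[
\frac1a\Big(\frac12+\frac{1-\ell^2}{2(1+\ell^2)}\cot^2\frac\pi m\Big)\ge\frac12+ct .
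\]
So $\alpha$ is real, and $c\zeta/T\le\alpha\le1$. Iterating \eqref{eq:quasi} gives
\[
\|\UU_T\psi\|\le(1-\alpha)^T+C\eta+CT\eta^3/t .
\]
Since $T\eta^3/t=\zeta^2/\sqrt{mt}$, this proves \eqref{eq:loss}. \qed

\section{Proofs for Section~\ref{sec:analytic}}\label{app:analytic}

\paragraph{Proof of Theorem~\ref{thm:analytic}.}
We use analytic perturbation theory \cite[Chapter II, \S1]{Kato}. Outside finitely many exceptional points, the distinct eigenvalues and their projectors are analytic. At an exceptional point they have convergent Puiseux expansions, with finitely many negative powers in the case of the projectors. So, on an interval between such points, an eigenvalue either has modulus one throughout or has modulus one at finitely many points.

In the first case its projector has norm one on the interval. Butler's theorem \cite[Theorem II.1.9]{Kato} states that the norm of the projector tends to infinity at a branch point of the eigenvalue. The endpoints are therefore not branch points. The projector is then meromorphic there, and being bounded on the interval it is analytic. (The same use of the norm appears, for the eigenvalue $1$, in \cite[Section 7]{HJPR1}.) The identity $|e|^2=1$ persists under continuation, so the eigenvalue and its projector extend to all of $[0,1]$. This gives $e^j$, $P^j$ and $F$. The Puiseux expansions give $\nu$. By continuity, the relations
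\[
P^iP^j=\delta_{ij}P^j,\qquad\L P^j=P^j\L=e^jP^j,\qquad\|P^j\|\le1
\]
hold on all of $[0,1]$. Below, $P=\sum_jP^j$ and $Q=\id-P$.

Let $h=T^{-1/(\nu+1)}$. We claim that, uniformly in $i\le k$,
\begin{equation}\label{eq:gapless}
\big\|\UU_{k,i}P^j_i-e^j_k\cdots e^j_{i+1}P^j_k\cdots P^j_i\big\|=O(h).
\end{equation}
All factors are contractions, so the errors from consecutive ranges of steps add. A single step costs at most $\|\Delta P^j_k\|=O(1/T)$. Thus the $O(hT)$ steps within distance $h$ of $F$ cost $O(h)$ in total. The remaining steps form a bounded number of ranges.

Outside $F$, the reduced resolvent of $\bar e^j\L$ is $S^j=(\id-\L/e^j+P^j)^{-1}-P^j$. This function is meromorphic near $[0,1]$, and by \eqref{eq:Sbound} its poles have order at most $\nu$. On each remaining range, its supremum and its total variation are therefore $O(h^{-\nu})$. Since $P^j$ is analytic, \eqref{eq:sbp} and \eqref{eq:dB} bound the error on that range by $O(h^{-\nu}/T)=O(h)$. This proves \eqref{eq:gapless}. Together with \eqref{eq:zeno}, it gives $\|\UU_kP_0-A_k\|=O(h)$.

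It remains to bound $\UU_kQ_0$. Apply \eqref{eq:gapless} to the transposes of $\L(1-s)$, acting on the dual of $X$. This gives
\[
\big\|P^j_k\UU_k-e^j_k\cdots e^j_1P^j_k\cdots P^j_1\big\|=O(h).
\]
Since $P^j_1Q_0=O(1/T)$, we get $\|P_k\UU_kQ_0\|=O(h)$. Fix a closed interval of positive length in $(0,s_1)\setminus F$, and let $k_1/T$ and $k_2/T$ be its first and last sample points. The gap is bounded below on this interval, so Theorem~\ref{thm:main} gives $\|\UU_{k_2,k_1}Q_{k_1}\|=O(1/T)$. For $k\ge s_1T$ we conclude that
\[
\|\UU_kQ_0\|\le2\|\UU_{k_2,k_1}Q_{k_1}\|+\|P_{k_1}\UU_{k_1}Q_0\|=O(h).
\]
This completes the proof. \qed

\end{document}
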